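# The Gross-Pitaevskii Soliton in a Hard-Core Condensate: Exact Correspondence, Stability at All Fillings, and the Lattice Soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every subsonic solitary wave of the order parameter equation for hard-core bosons, with hopping $t$ and nearest-neighbor attraction $0<V<t$, has a density that is an exact image of the Gross-Pitaevskii dark soliton. The map holds at any filling. At half filling it gives a sharp error bound for the known approximate correspondence, and we find that this correspondence fails for $V\le0$. We prove that all these waves, dark, antidark and black, are nonlinearly orbitally stable. On the half-filled lattice the black Gross-Pitaevskii profile is an exact solution wherever it is centered. We prove that it is spectrally stable if and only if its center is a site or the midpoint of a bond.

## I. Introduction

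The dark soliton is the basic nonlinear excitation of a weakly repulsive Bose-Einstein condensate. It solves the Gross-Pitaevskii equation (GPE) [1] and has been seen in experiments [2]. In the opposite limit of hard-core bosons (HCB), spin coherent state averaging gives a different equation, the HGPE. Balakrishnan, Satija and Clark [3] found that it carries a dark and an antidark soliton. Away from half filling, one of the two persists up to the speed of sound.

Satija and Balakrishnan [4] showed that at half filling the condensate density of these solitons has approximately the GPE shape, and stated that this also holds for $V\le0$. The exact first integral for traveling waves is known [3,5]. However, the profiles in [3–5] are obtained by replacing a density-dependent coefficient in it by a constant, with no bound on the error. The evidence for their stability is numerical [6,7].

Proofs of stability exist for neighboring problems. As $V\to t$, the half-filled HGPE becomes the easy-plane Landau-Lifshitz equation [8], whose solitons of nonzero speed are stable [9]. The black GPE soliton is stable [10]. For generalized and quasilinear Schrödinger equations, stability is decided by the slope of the momentum as a function of speed [11,12]. On the lattice, exact static domain walls of classical spin chains were found in [13]. Their energies and linear stability are discussed in [14], but we know of no determination of how the stability of the easy-plane wall depends on its position.

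In this paper we make the correspondence of [4] exact, extend it to all fillings, and find where it breaks down. We then prove that the HGPE solitons share the nonlinear stability of the GPE soliton, for every filling, every subsonic speed and every $0<V<t$. Finally, we remove the continuum approximation for the half-filled black soliton and decide its spectral stability for every position and coupling. As in [4], we work throughout within the spin coherent state description.

Section II sets up the equations. Section III derives the exact map, and Section IV proves nonlinear stability. Section V treats the lattice.

## II. The Lattice Model, the HGPE and the GPE

Consider hard-core bosons on a chain of spacing $a$, with

$$H=-\sum_j\Big[\tfrac t2\big(b_j^\dagger b_{j+1}+{\rm h.c.}\big)+Vn_jn_{j+1}+\mu n_j\Big],\qquad t>0,\quad V<t .$$

The boson mass is $\hbar^2/ta^2$. Let $\rho_0\in(0,1)$ be the background density, and put

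$$\Delta=V/t,\qquad \kappa=1-\Delta,\qquad \delta=1-2\rho_0 .$$

In a spin coherent state, $\psi_j=2\langle b_j\rangle$ and $u_j=1-2\langle n_j\rangle$ form a unit vector $\mathbf m_j=(\psi_j,u_j)\in\mathbb C\times\mathbb R=\mathbb R^3$. The condensate density is $|\psi|^2/4=(1-u^2)/4$.

We choose $\mu$ so that the background is stationary, and measure time in units of $2\hbar/t$. The averaged Heisenberg equation is then

$$\dot{\mathbf m}_j=\mathbf m_j\times\mathbf h_j,\qquad \mathbf h_j=\big(\psi_{j+1}+\psi_{j-1},\ \Delta(u_{j+1}+u_{j-1})+2\kappa\delta\big).\tag{1}$$

In the continuum we measure $x$ in units of $a/\sqrt{2\kappa}$ and time $\tau$ in units of $\hbar/(t-V)$. Keeping second derivatives gives

$$\mathbf m_\tau=\mathbf m\times\mathbf h,\qquad \mathbf h=(\psi_{xx},\ \Delta u_{xx}-u+\delta).\tag{2}$$

In components, with $J={\rm Im}(\psi^*\psi_x)$,

$$i\psi_\tau=-u\psi_{xx}+(\Delta u_{xx}-u+\delta)\psi,\qquad u_\tau=J_x .$$

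This is the HGPE of [3–5]. Its speed of sound is $c_s=\sqrt{1-\delta^2}$.

The GPE with the same mass and speed of sound is $i\psi_\tau=-\psi_{xx}+\frac12c_s^2(|\psi|^2-1)\psi$. Its dark soliton of speed $c$ has density $1-D(x-c\tau)$, where [1]

$$D(y)=\gamma^2\,{\rm sech}^2(ky/2),\qquad \gamma=\sqrt{1-c^2/c_s^2},\qquad k=\gamma c_s .\tag{3}$$

## III. Exact Map from the GPE Soliton to the HGPE Solitons

By a solitary wave we mean a nonconstant $C^2$ solution $\mathbf m(x-c\tau)$ of Eq. (2) with $u\to\delta$ and $\mathbf m'\to0$ at infinity. In this section we show the following.

*Let $0<V<t$. Up to translation and a constant phase, the solitary waves of speed $c$ correspond one to one to the numbers $s$ with*

$$s^2=1-c^2,\qquad |s|\ge|\delta|,\qquad s\ne\delta .\tag{4}$$

*For $|c|<c_s$ there are two. They have $J=-c(u-\delta)$ and*

$$u=\delta+\frac{c_s^2D(y)}{2s-c_s^2D(y)/(s+\delta)},\qquad x-c\tau=\int_0^y w(u)\,dy,\qquad w(u)=\sqrt{\Delta+\kappa u^2}.\tag{5}$$

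Thus the HCB density is a fractional linear function of the GPE density, read in a stretched coordinate.

A traveling wave obeys $\mathbf m\times\mathbf h+c\,\mathbf m'=0$. The third component of this equation is $J'+cu'=0$. Its scalar product with $\mathbf m\times\mathbf m'$ is $\mathbf h\cdot\mathbf m'=0$. Integrating both gives

$$J=-c(u-\delta),\qquad |\psi'|^2+\Delta u'^2=(u-\delta)^2 .\tag{6}$$

Since $\psi^*\psi'=-uu'+iJ$, we have $(1-u^2)|\psi'|^2=u^2u'^2+J^2$. We therefore recover the first integral of [3,5],

$$(\Delta+\kappa u^2)\,u'^2=(u-\delta)^2(1-c^2-u^2).\tag{7}$$

A nonconstant wave has an extremum $u=s\neq\delta$, where Eq. (7) gives $s^2=1-c^2$. For $\Delta>0$ the right side must be nonnegative as $u\to\delta$, so $|s|\ge|\delta|$.

At the extremum, Eq. (6) fixes $\mathbf m$ and $\mathbf m'$ up to a phase rotation. For $\Delta>0$ the traveling wave equation is a regular second-order equation on the sphere. Hence there is at most one wave for each $s$.

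To construct it, set $dx=w\,dy$ and $z=1/(u-\delta)$. Equation (7) becomes $z_y^2=k^2z^2-2\delta z-1$, with $k^2=s^2-\delta^2$. Therefore

$$u-\delta=\frac{k^2}{\delta+s\cosh ky}.$$

This has the form of the approximate profile of [3,5], but in the variable $y$ it is exact. Substituting $\cosh ky=2\gamma^2/D-1$ gives Eq. (5). The remaining case in (4), $s=-\delta\ne0$, is the sonic wave $u-\delta=-2\delta/(1+\delta^2y^2)$.

For $c\ne0$, the phase $\phi$ of $\psi$ follows from $(1-u^2)\phi'=J$. For $c=0$ we take $\psi={\rm sgn}(y)\sqrt{1-u^2}$, which is smooth. In both cases Eq. (6) holds. Wherever $u'\neq0$, the two projections that led to Eq. (6) are independent, so the full equation holds there. By continuity it holds everywhere. This completes the classification.

Equation (5) contains both regimes compared in [4]. As $\rho_0\to0$ with $s>0$ and $\gamma$ fixed, we have $w\to1$ and $\rho/\rho_0\to1-D$, which is the GPE soliton itself. At half filling, $u=\pm\gamma\,{\rm sech}\,\gamma y$, and the normalized condensate density is exactly

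$$|\psi|^2=G(y)\equiv1-\gamma^2{\rm sech}^2\gamma y=1-D(2y).$$

The factor 2 is the halving of the healing length noted in [3]. In this case the stretching is elementary. With $T=\tanh\gamma y$, and $x$ measured from the center,

$$\gamma x=\sqrt\Delta\ {\rm artanh}\frac{\sqrt\Delta\,T}{w}+\gamma\sqrt\kappa\,\arctan\frac{\gamma\sqrt\kappa\,T}{w},\qquad w^2=\Delta+\kappa\gamma^2(1-T^2).\tag{8}$$

Indeed, both sides vanish at $T=0$ and have $T$-derivative $w/(1-T^2)$.

We can now measure the accuracy of the GPE shape in the laboratory coordinate. *At half filling, for all $x$ and all subsonic speeds,*

$$0\le G\big(x/\sqrt\Delta\big)-|\psi(x)|^2\le\frac{t-V}{4V}\,\gamma^4,\tag{9}$$

*and the constant $1/4$ cannot be lowered.*

To prove this, take $y\ge0$. Integrating $0\le w/\sqrt\Delta-1\le\kappa u^2/2\Delta$ gives

$$0\le x/\sqrt\Delta-y\le\kappa\gamma T/2\Delta .$$

At any $\tilde y\ge y$ we have $G'=2\gamma^3\tilde T(1-\tilde T^2)$, with $\tilde T=\tanh\gamma\tilde y\ge T$. By the mean value theorem, the difference in (9) is at most

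$$(\kappa\gamma^4/\Delta)\,\tilde T^2(1-\tilde T^2)\le\kappa\gamma^4/4\Delta .$$

At $T^2=1/2$, every step becomes an equality to leading order as $V\to t$.

As $V\to0^+$, Eq. (8) gives $T\to\sin x$. The density tends to $1-\gamma^2\cos^2x$ for $|x|\le\pi/2$, and to 1 outside. This dip has compact support and a width independent of speed, so the GPE shape is lost.

*For $V\le0$ the half-filled HGPE has no solitary wave at any speed*, contrary to the range of validity stated in [4]. A wave would again have an extremum with $s^2=1-c^2>0$. If $\Delta<0$, then for small $u\ne0$ the left side of Eq. (7) is nonpositive while the right side is positive. If $\Delta=0$, then $u'^2+u^2=s^2$ on the closure of $\{u\ne0\}$. Zeros of $u$ in this closure are simple, so the closure is also open and must be the whole line. This contradicts decay.

The persistent soliton, which has $s\delta<0$, is also absent for $V\le0$ at every filling. It would have to cross $u=0$, where Eq. (7) reads $\Delta u'^2=\delta^2s^2>0$.

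## IV. Nonlinear Stability at All Fillings

The HGPE conserves the energy

$$E=\tfrac12\int\big[|\psi_x|^2+\Delta u_x^2+(u-\delta)^2\big]dx .$$

We compare finite-energy states with the distance

$$\|\mathbf m_x-\tilde{\mathbf m}_x\|_{L^2}+\|u-\tilde u\|_{L^2}+|\psi(0)-\tilde\psi(0)| .\tag{10}$$

It controls $\sup|u-\tilde u|$, and hence both the particle and condensate densities uniformly in $x$. By a solution we mean one that is continuous in time in this distance and conserves energy and momentum, as smooth decaying solutions do. We do not study the existence of solutions. In this section we prove the following.

*Let $0<\Delta\le1$ and $|\delta|<1$, and take either soliton (5) with any speed $|c_0|<c_s$, including $c_0=0$. For each $\epsilon>0$ there is an $\epsilon'>0$ such that a solution starting within $\epsilon'$ of the soliton stays within $\epsilon$ of it, up to translation and phase rotation, for as long as it exists.*

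We minimize the energy at fixed momentum, as was done for the GPE in [10], using a completion of squares of Bogomolny type [15]. By the symmetries $(\psi,u,\delta)\to(\psi^*,-u,-\delta)$ and $x\to-x$, we may take $s>0$ and $c_0\ge0$, with $\delta$ of either sign. The soliton then lies in the open set

$$\mathcal U=\{E<\infty,\ \ \sup u>\delta,\ \ \sup u>-\inf u\}.$$

**Momentum.** If $\psi$ has no zeros, the momentum is $P=-\int(u-\delta)\phi_x\,dx$. For a general state in $\mathcal U$, choose an interval $(x_1,x_2)$ containing all zeros of $\psi$, and set

$$P=-\int_{x\notin(x_1,x_2)}(u-\delta)\phi_x\,dx+\int_{x_1}^{x_2}\frac{J\,dx}{1+u}-(1-\delta)\big[\phi(x_2)-\phi(x_1)\big].\tag{11}$$

This is defined modulo $p=2\pi(1-\delta)$, like the untwisted momentum of [10]. Since $J/(1+u)=(1-u)\phi_x$, it does not depend on the interval and agrees with the first definition. It is continuous on $\mathcal U$, where $\inf u>-1$. For smooth decaying solutions $dP/d\tau=-\int\mathbf h\cdot\mathbf m_x\,dx$, which vanishes because the integrand is a total derivative.

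**An energy identity.** Take any state in $\mathcal U$ and translate its maximum to $x=0$. Put $s=u(0)$ and $c=\sqrt{1-s^2}=\min|\psi|$. Then $|u|\le s$ and $0\le c<c_s$. Define

$$R_1=wu_x+{\rm sgn}(x)(u-\delta)\sqrt{s^2-u^2},\qquad R_2=J+c(u-\delta).$$

The energy density multiplied by $2(1-u^2)$ equals

$$w^2u_x^2+(s^2-u^2)(u-\delta)^2+J^2+c^2(u-\delta)^2 .$$

On completing the squares, the cross term of $R_2^2$ gives the momentum. The cross term of $R_1^2$ gives a total derivative on each half line. For $c>0$ we obtain

$$E-cP=d(c)+\frac12\int\frac{R_1^2+R_2^2}{1-u^2}\,dx,\qquad d(c)=2\int_\delta^s\frac{(u-\delta)\,w\sqrt{s^2-u^2}}{1-u^2}\,du .\tag{12}$$

The same identity holds with $c$ replaced by $-c$ in $cP$ and in $R_2$.

For $c=0$ we integrate over $\{u<1\}$. Outside this set $R_1$ and $R_2$ vanish almost everywhere, so $E\ge d(0)+\frac12\int(R_1^2+R_2^2)\,dx$. In all cases,

$$E\ge d(c)+c\,{\rm dist}(P,p\mathbb Z).\tag{13}$$

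The soliton of speed $c$ has $R_1=R_2=0$. Its energy is $E_c=d(c)+cP_c$, and for $c>0$ its momentum is

$$P_c=2c\int_\delta^s\frac{(u-\delta)\,w\,du}{(1-u^2)\sqrt{s^2-u^2}}=-d'(c)>0 .$$

**The momentum decreases strictly with speed.** For $\delta\ge0$, substitute $1-u^2=c^2\sec^2\theta$. This gives

$$P_c=2\int_0^{\arccos(c/c_s)}\Big(1-\frac\delta u\Big)w(u)\,d\theta .\tag{14}$$

The integrand is positive and nondecreasing in $u$, and $u$ decreases with $c$ at fixed $\theta$. The upper limit decreases strictly, and hence so does $P_c$.

For $\delta<0$, we use the evenness of $w$ and the identity $w/(1-u^2)=1/(1-u^2)-\kappa/(1+w)$. They give

$$P_c(\delta)=P_c(|\delta|)+2\pi|\delta|-2|\delta|\kappa c\int_{-\pi/2}^{\pi/2}\frac{d\theta}{1+w(s\sin\theta)} .$$

The last integral is nondecreasing in $c$, so $P_c$ again decreases strictly.

In both cases $P_c\to\pi(1-\delta)=p/2$ as $c\to0$. This is the momentum (11) of the black soliton, and we set $P_0=p/2$. It follows that

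$$d(c)+cP_{c_0}-E_{c_0}=\int_{c_0}^c(P_{c_0}-P_{c'})\,dc'>0\qquad\text{for }c\in[0,c_s],\ c\ne c_0 .\tag{15}$$

By (13) and (15), the soliton has the least energy among all states in $\mathcal U$ with its momentum.

At half filling, Eq. (14) gives $-dP_c/dc\ge2\sqrt\Delta$. Every state in $\mathcal U$ with momentum $P_{c_0}$, however far from the soliton, therefore obeys

$$\sqrt{V/t}\ \big(\min|\psi|-c_0\big)^2\le E-E_{c_0}.$$

Thus the GPE relation between depth and speed, $\min|\psi|=c_0/c_s$, holds up to an error set by the excess energy.

**States of nearly least energy are near the soliton.** Let $\mathbf m_n\in\mathcal U$ have $E\to E_{c_0}$ and $P\to P_{c_0}$ modulo $p$. Place their maxima at $x=0$. By (13) and (15), $c_n=\min|\psi_n|\to c_0$.

We first show that $R_1,R_2\to0$ in $L^2$.

- If $c_0>0$, the momenta are eventually real numbers. Equation (12), used with both signs, gives $\limsup|P(\mathbf m_n)|\le P_{c_0}<p/2$. Hence $P(\mathbf m_n)\to P_{c_0}$ as real numbers, and Eq. (12) gives the claim.
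- If $c_0=0$, use the sign of $\pm c_n$ that makes $\pm c_nP(\mathbf m_n)\ge0$. Then $\frac12\int(R_1^2+R_2^2)\,dx\le E(\mathbf m_n)-d(c_n)\to0$.

The energies are bounded. Along a subsequence, therefore, $\mathbf m_n\to\mathbf m$ locally uniformly, and $(\partial_x\mathbf m_n,u_n-\delta)$ converges weakly in $L^2$. The limit has $E(\mathbf m)\le E_{c_0}$ and $u(0)=s_0=\sqrt{1-c_0^2}$. Since $R_1$ and $R_2$ are affine in the derivatives, the limit also satisfies $R_1=R_2=0$.

The equation $R_1=0$ forces $u$ to consist of the two halves of the soliton profile, separated by a plateau $u=s_0$ of some length $\ell\ge0$. Because $R_2=0$, the two halves together carry energy $E_{c_0}$. The plateau adds at least $\ell(s_0-\delta)^2/2$. Hence $\ell=0$ and $E(\mathbf m)=E_{c_0}$.

Now $E$ is a squared Hilbert norm of $(\mathbf m_x,u-\delta)$. Weak convergence together with convergence of the norm gives convergence in the distance (10).

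It remains to identify the phase of the limit. If $c_0>0$, it is fixed up to a constant by $R_2=0$. If $c_0=0$, it takes constant values $\phi_\pm$ on the two half lines. Continuity of (11) then gives $-(1-\delta)(\phi_+-\phi_-)=p/2$ modulo $p$, so the phase jump is $\pi$. In either case $\mathbf m$ is the soliton, up to a constant phase.

We have shown that every state in $\mathcal U$ whose $E$ and $P$ are close enough to those of the soliton lies within $\epsilon$ of it, up to the symmetries. By the conservation laws, a solution starting close enough to the soliton has this property for as long as it stays in $\mathcal U$. For small $\epsilon$, it then satisfies the inequalities defining $\mathcal U$ with a fixed margin. By continuity in time it never leaves $\mathcal U$. This proves the stability statement.

## V. The GPE Soliton and the Magnetic Domain Wall on the Lattice

We return to the lattice equation (1) at half filling, with $0<V<t$. For any real $\xi$, define

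$$\cosh\eta=t/V,\qquad a_j=\eta(j-\xi),\qquad T_j=\tanh a_j,\qquad S_j={\rm sech}\,a_j ,$$

with $\eta>0$. The addition formulas give

$$T_{j+1}+T_{j-1}=\lambda_jT_j,\qquad \Delta(S_{j+1}+S_{j-1})=\lambda_jS_j,\qquad \lambda_j=\frac{2}{1+S_j^2\sinh^2\eta}.\tag{16}$$

Hence $\mathbf m_j=(T_j,0,S_j)$ has $\mathbf h_j=\lambda_j\mathbf m_j$ and is static. This is the domain wall of [13,14]. In boson language it is $\psi_j=\tanh\eta(j-\xi)$, exactly the black GPE profile, even when the soliton is only one site wide. Its energy is independent of $\xi$. In this section we show that its stability nevertheless depends on $\xi$.

*For every $0<V<t$, the linearization of Eq. (1) about this soliton, acting on square-summable perturbations, has purely imaginary spectrum if and only if $2\xi$ is an integer. For every other $\xi$ it has exactly one unstable eigenvalue, which is real.*

**Linearization.** Write the perturbation as $\alpha_j(S_j,0,-T_j)+\beta_j(0,1,0)$. Using $S_jS_{j+1}+\Delta T_jT_{j+1}=\Delta$, we find $\dot\alpha=B\beta$ and $\dot\beta=-A\alpha$, where

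$$(A\alpha)_j=\lambda_j\alpha_j-\Delta(\alpha_{j+1}+\alpha_{j-1}),\qquad (B\beta)_j=\lambda_j\beta_j-\beta_{j+1}-\beta_{j-1}.$$

By Eq. (16), $AS=0$, $BT=0$ and $(BS)_j=-(\kappa/\Delta)\lambda_jS_j$. Summation by parts gives

$$\langle Sg,A\,Sg\rangle=\Delta\sum_jS_jS_{j+1}(g_{j+1}-g_j)^2,\qquad \langle Tg,B\,Tg\rangle=\sum_jT_jT_{j+1}(g_{j+1}-g_j)^2 .\tag{17}$$

Thus $A\ge0$, and its kernel is spanned by $S$.

A number $z\neq0$ is in the spectrum of the linearization exactly when $-z^2$ is in the spectrum of $AB$. Away from zero, this equals the spectrum of the self-adjoint operator $A^{1/2}BA^{1/2}$. The range of $A^{1/2}$ is dense in $S^\perp$. The soliton is therefore spectrally stable if and only if

$$Q(\beta)\equiv\langle\beta,B\beta\rangle\ge0\quad\text{for all real }\beta\perp S .\tag{18}$$

We will also use the Wronskian $W_j=S_jT_{j+1}-T_jS_{j+1}$. It vanishes as $j\to\pm\infty$, and by Eq. (16) it obeys

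$$W_{j-1}-W_j=(\kappa/\Delta)\lambda_jS_jT_j .\tag{19}$$

**Instability at asymmetric positions.** Let $K$ and $K'$ be the complete elliptic integrals, with modulus fixed by $K'/K=\pi/\eta$. We have the classical identity

$$N(\xi)\equiv\sum_jS_j=\frac{2K}{\eta}\,{\rm dn}(2K\xi).$$

It follows from Liouville's theorem, since both sides have period 1, antiperiod $i\pi/\eta$, and the same poles and residues. As ${\rm dn}'$ is proportional to ${\rm sn}\,{\rm cn}$, the sum $\sum_jS_jT_j=N'(\xi)/\eta$ vanishes exactly when $2\xi$ is an integer.

Suppose that $2\xi$ is not an integer. Take $\beta=\chi T-\theta S$, with $\chi_j=\max(0,1-|j|/L)$ and $\theta$ chosen so that $\beta\perp S$. As $L\to\infty$:

- $\theta\to\theta_\infty=\sum_jS_jT_j/\|S\|^2\ne0$;
- $Q(\chi T)=O(1/L)$, by Eq. (17);
- $\langle\chi T,BS\rangle\to0$, by Eq. (19).

Hence

$$Q(\beta)\to-\theta_\infty^2\,\frac\kappa\Delta\sum_j\lambda_jS_j^2<0,$$

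and (18) fails. Only one product $T_jT_{j+1}$ in Eq. (17) is negative, so $Q\ge0$ on a subspace of codimension one. Thus $A^{1/2}BA^{1/2}$ has exactly one negative eigenvalue, which gives one real unstable eigenvalue.

**Stability at symmetric positions.** It suffices to take $\xi=0$ or $\xi=1/2$. Even and odd perturbations about the center decouple in $Q$. For $j\ge1$ write $\beta_j=T_jg_j$, and let

$$\mathcal D=\sum_{j\ge1}T_jT_{j+1}(g_{j+1}-g_j)^2\ge0 .$$

For odd $\beta$ we have $Q=2\mathcal D\ge0$. For even $\beta$,

$$\tfrac12Q=\mathcal D-2T_1^2g_1^2\quad(\xi=\tfrac12),\qquad \tfrac12Q=\mathcal D+\Delta^2\beta_0^2-2T_1\beta_0g_1\quad(\xi=0).\tag{20}$$

To impose $\beta\perp S$, set $F_j=\sum_{i>j}S_iT_i$. Summation by parts gives

$$\sum_{j\ge1}S_j\beta_j=F_0(g_1+Z),\qquad Z=\sum_{j\ge1}\frac{F_j}{F_0}(g_{j+1}-g_j).$$

We bound $Z$ using three facts.

1. By Eq. (19), $W_j/F_j$ is $\kappa/\Delta$ times a weighted average of $\lambda_i$ over $i>j$. Since $\lambda_i$ increases for $i\ge1$, we get $F_j/F_0\le W_j/W_0$.
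2. We have $W_j=2\sinh(\eta/2)\cosh(a_j+\eta/2)\,S_jS_{j+1}$ and $\cosh^2(a_j+\eta/2)\le\cosh a_j\cosh a_{j+1}$. Hence $W_j^2\le4\sinh^2(\eta/2)\,S_jS_{j+1}$.
3. The ratio $S_jS_{j+1}/(T_jT_{j+1})$ equals $(\coth a_j-\coth a_{j+1})/\sinh\eta$, so its sum telescopes.

The Cauchy-Schwarz inequality now gives

$$Z^2\le\mathcal D\sum_{j\ge1}\frac{(F_j/F_0)^2}{T_jT_{j+1}}\le\frac{2\tanh(\eta/2)\,(\coth a_1-1)}{W_0^2}\,\mathcal D .\tag{21}$$

For $\xi=1/2$, we have $T_1=\tanh(\eta/2)$ and $W_0=2S_1T_1$, and the constraint is $g_1=-Z$. Equation (21) becomes $2T_1^2g_1^2\le\mathcal D/(1+T_1)$. By Eq. (20), $Q\ge0$.

For $\xi=0$, we have $a_1=\eta$ and $W_0=T_1$. Equation (21) becomes

$$T_1^2Z^2\le\frac{4\,\mathcal D}{(e^\eta+1)^2}\le\Delta^2\mathcal D .$$

The constraint is $g_1=-Z-\beta_0/2F_0$, so Eq. (20) gives

$$\tfrac12Q=\mathcal D+\Big(\Delta^2+\frac{T_1}{F_0}\Big)\beta_0^2+2T_1\beta_0Z\ \ge\ \mathcal D-\frac{T_1^2Z^2}{\Delta^2}\ \ge\ 0 .$$

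This establishes (18) in both cases and completes the proof.

The criterion has a simple meaning. The quantity $N(\xi)/2$ is the number of particles missing from the soliton, or equivalently the out-of-plane magnetization of the wall. The soliton is spectrally stable exactly at those positions where a small displacement leaves this number unchanged to first order. Since $z^2$ is always real, the oscillatory instabilities of dark solitons in the discrete GPE [16] do not occur.

To summarize, for $0<V<t$ the GPE dark soliton determines the densities of all subsonic HGPE solitons exactly, through Eq. (5). At half filling the resemblance found in [4] holds with the sharp bound (9), and it ends at $V=0$. All the subsonic solitons are orbitally stable, and the stability of the half-filled black soliton on the lattice is decided by its position alone. The stability of the wave that moves exactly at the speed of sound, and nonlinear stability on the lattice, are not settled here.

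These results suggest an experiment in a half-filled optical lattice with attractive nearest-neighbor interactions. One could imprint the black soliton with a controlled offset from a lattice site and test whether its dependence on position survives quantum fluctuations.
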